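\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathcal M}

\title{Information-Robust Optimal Auctions\\ with Any Number of Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers one good to $n$ bidders who receive independent signals about their private valuations. He knows the prior but not the signal distributions. I show that strong duality holds for every $n\ge2$ and every prior on $[0,1]$: one mechanism earns, in every equilibrium and under all signal distributions, at least the optimal revenue of the seller-worst distribution. For a binary prior with mean $\mu$ the solution is explicit. If signals are also identically distributed, a dominant-strategy mechanism attains the same guarantee for every $n$ when $\mu$ is small. For fixed $\mu$, another dominant-strategy mechanism falls short of $\mu$ by $(1+o(1))(1-\mu)e^{-n}$, which is optimal including the constant.
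\end{abstract}

\section{Introduction}
The optimal auction of \citet{myerson} is tailored to the distribution of the bidders' information. \citet{zhang} asks what a seller can guarantee when he knows only that valuations are 0 or 1 with mean $\mu$ and that signals are independently and identically distributed (i.i.d.). With two bidders, a second-price auction with a random reserve guarantees the revenue that an informed seller would earn under the worst signal distribution. Zhang leaves open whether this strong duality holds with more bidders.

The main result (Theorem \ref{t1}) shows that it holds for every $n\ge2$ and every $\mu$. The optimal guarantee is
\begin{equation}\label{value}
\bar R=1-(1-\mu)\max\Big\{\frac{z^n}{D(z)}:D(z)\ge1-\mu\Big\},\qquad D(z)=z+(1-z)\ln(1-z).
\end{equation}
The theorem also drops two assumptions of the two-bidder result. Signals need not be identically distributed, and the guarantee holds in all equilibria, including those in dominated strategies. Theorem \ref{t4} extends strong duality to every prior on $[0,1]$.

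The idea is as follows. If each bidder's chance of winning were a fixed function of the quantile of her signal, revenue would be linear in the quantile function. The seller could then make revenue nearly a function of the mean alone. He cannot compute quantiles, so he lets each bidder claim one. A neighboring bidder may charge her a toll for high claims, and pays the seller what the toll would be worth against a uniform claim. In every equilibrium the tolls make all claims uniform.

This mechanism relies on the bidders' knowledge of one another, so I also ask what dominant strategies achieve with i.i.d.\ signals. For every $n\ge3$, they attain $\bar R$ exactly when $\mu$ is small (Theorem \ref{t2}). For fixed $\mu$, they attain the optimal shortfall $\mu-\bar R\sim(1-\mu)e^{-n}$ up to a factor $1+O(\ln n/n)$ (Theorem \ref{t3}). The best second-price auction with a random reserve has a shortfall of order $n^{-2}$. I do not settle whether dominant strategies attain $\bar R$ for all $n$ and $\mu$.

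After a review of related work, Section \ref{s2} sets up the model and Section \ref{s3} proves the main result. Section \ref{s4} treats dominant strategies and general priors. Section \ref{s5} concludes.

\subsection{Related Work}
\citet{cy} find the seller-worst signal distribution for a binary prior and any $n$. The distribution $\bar G$ below and the upper bound \eqref{value} are theirs; the matching guarantee is what I add. \citet{bt} also obtain the two-bidder theorem. For $n\ge3$ they find the best random reserve, and note that other mechanisms do better against its worst case. \citet{suz} studies deterministic reserves. \citet{bctyz}, which supersedes \citet{zhang} and \citet{bt}, proves strong duality in dominant strategies for any $n$ when the seller knows the expectation of an order statistic, such as the highest value. A known prior restricts the mean instead.

The solution concept follows \citet{bd}. Using the bidders' knowledge in place of the seller's is an established idea; see \citet{cr}, \citet{acm} and \citet{brooks}. Letting agents set one another's prices goes back to \citet{hurwicz}. The mechanism here has three bounded numbers as messages, secures participation, and meets the bound exactly in all equilibria. The linearity of revenue in the quantile function is also known; see \citet{bhm}.

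Theorem \ref{t3} builds on the pooling auctions of \citet{abb}, with a losing bid in place of their known lower bound on values. Its pointwise minimization follows \citet{zhang} and \citet{bctyz}.

\section{Model}\label{s2}
\subsection{Information}
There are $n\ge2$ bidders and one good, which costs the seller nothing. Valuations are i.i.d.\ with prior $F$ on $[0,1]$ and mean $\mu\in(0,1)$. Bidder $i$ observes a signal $s_i$, normalized to equal her posterior expected valuation. Signals are independent, and $s_i$ has distribution $G_i$. The bidders know $(G_1,\dots,G_n)$ and the seller does not.

A distribution $G$ is \emph{possible} if $F$ is a mean-preserving spread of it. Until Section \ref{s43}, $F$ is supported on $\{0,1\}$, so the possible distributions are those on $[0,1]$ with mean $\mu$. Write $G^{-1}(z)=\min\{x\in[0,1]:G(x)\ge z\}$. This function is left-continuous and vanishes at $0$. The ordered signals are $s_{(1)}\ge\dots\ge s_{(n)}$.

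\subsection{Mechanism}
A mechanism specifies message spaces and measurable rules $q_i(m)\ge0$ and $t_i(m)$, with $\sum_iq_i(m)\le1$. Bidder $i$ receives $s_iq_i(m)-t_i(m)$. Every mechanism must satisfy \emph{participation security}: each bidder has a message that gives her a nonnegative payoff whatever her signal and the other messages.

\subsection{Equilibrium}
An equilibrium is a profile of mixed strategies in which each bidder best responds at almost every signal. A strategy is undominated if it almost surely uses messages that are not weakly dominated given the signal. A \emph{dominant-strategy mechanism} is a direct mechanism in which $q_i$ is nondecreasing in $s_i$ and $t_i=s_iq_i-\int_0^{s_i}q_i(x,s_{-i})\,dx$. In such a mechanism truth-telling is dominant and ex post individually rational.

\subsection{Solution concept}
Let $\M$ be a mechanism, $G$ a possible distribution and $\sigma$ a strategy profile. They form a \emph{strong maxmin solution} with guarantee $R$ if the following hold.
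\begin{itemize}
\item[C1.] Under every profile of possible distributions, $\M$ has an equilibrium, and every equilibrium has expected revenue at least $R$.
\item[C2.] Under $(G,\dots,G)$, every equilibrium of every mechanism has expected revenue at most $R$.
\item[C3.] Under $(G,\dots,G)$, $\sigma$ is an equilibrium of $\M$ in undominated strategies.
\end{itemize}
The \emph{maxmin solution} of \citet{zhang} is weaker. It requires the revenue bounds only for i.i.d.\ signals and equilibria in undominated strategies.

\section{Main Result}\label{s3}
I define the three parts of the solution, state the theorem, and then prove the two revenue bounds.

The function $D(z)=\sum_{m\ge2}z^m/(m(m-1))$ increases from $0$ to $1$ on $[0,1]$. Its coefficients are positive, so its elasticity $zD'(z)/D(z)$ increases strictly, from $2$ to $\infty$. Hence the maximum in \eqref{value} is attained at a unique $f\in(0,1)$. Moreover $fD'(f)\ge nD(f)$, with equality if $D(f)>1-\mu$. Put
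\[
a=1-f,\qquad k=1-\frac{1-\mu}{D(f)}\in[0,1),\qquad \lambda=\frac{nf^{n-1}}{D'(f)}.
\]
Then $\bar R=1-(1-k)f^n$, and
\begin{equation}\label{cs}
f^n-\lambda D(f)\ge0,\qquad k\,[f^n-\lambda D(f)]=0.
\end{equation}

\subsection{Mechanism $\bar\M$}
Call $Q:[0,1]\to[0,1]$ \emph{feasible} if it is nondecreasing and left-continuous, $Q(0)=0$, and
\[
n\int_z^1Q(y)\,dy\le1-z^n\quad\text{for all }z.
\]
The measure $dQ$ gives mass $Q(z)$ to $[0,z)$. I use the following known fact \citep{border,mv}. For feasible $Q$ there is an allocation rule $q$ on $[0,1]^n$, with $q_i$ nondecreasing in $z_i$, such that $E[q_i(z,z_{-i})]=Q(z)$ for almost every $z$ when $z_{-i}$ is i.i.d.\ uniform. Replace $q_i$ by its left limit in $z_i$, and by $0$ at $z_i=0$. The equality then holds for every $z$.

In the \emph{toll mechanism} $\M_Q$, bidder $i$ submits a claim $z_i\in[0,1]$, a cutoff $r_i\in[0,1]$ and a toll $p_i\in[0,3]$. She wins with probability $q_i(z_1,\dots,z_n)$ and pays
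\[
t_i=p_{i-1}\one\{z_i>r_{i-1}\}-z_i+p_i\big(1-r_i-\one\{z_{i+1}>r_i\}\big),
\]
with indices modulo $n$. The subsidy $z_i$ makes a higher claim strictly better whenever it incurs no further toll. The message $(0,0,0)$ secures participation.

Let $\bar\M=\M_{\bar Q}$, where $\bar Q$ is the continuous function
\[
\bar Q(z)=\begin{cases}-\frac\lambda n\ln(1-z)&\text{if }z\le f,\\ z^{n-1}&\text{if }z\ge f.\end{cases}
\]

\begin{lemma}\label{l1}
$\bar Q$ is feasible. The function $g(z)=n(1-z)\bar Q'(z)$ satisfies $g\le\lambda$ and $\int_0^1g=\bar R+\lambda(1-\mu)$.
\end{lemma}
\begin{proof}
Let $A(z)=1-z^n-n\int_z^1\bar Q$. It vanishes on $[f,1]$, and $A(0)=f^n-\lambda D(f)\ge0$. On $(0,f)$, $A'$ has the sign of $\lambda D'(z)/z^{n-1}-n$. This expression vanishes at $f$, and it is convex because $D'(z)=\sum_{m\ge1}z^m/m$. So once $A$ starts to fall, it keeps falling until $f$. Hence $A\ge0$.

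On $(0,f)$ we have $g=\lambda$. For $z\ge f$ the elasticity of $D$ is increasing and at least $n$, which gives $zD''(z)\ge(n-1)D'(z)$. Thus $z^{n-1}/D'(z)$ is nonincreasing on $[f,1)$. Since $D''(z)=1/(1-z)$, the same inequality yields
\[
g(z)=n(n-1)(1-z)z^{n-2}\le nz^{n-1}/D'(z)\le\lambda .
\]
Finally, $\int_0^1g=n\int_0^1\bar Q=1-A(0)$. By \eqref{cs} this equals $1-(1-k)A(0)=\bar R+\lambda(1-\mu)$.
\end{proof}

\subsection{Signal distribution $\bar G$}
Let $\bar G$ be the shifted equal-revenue distribution with
\[
\bar G^{-1}(z)=k+(1-k)\min\Big\{1,\frac a{1-z}\Big\}\qquad(0<z<1).
\]
Its mean is $1-(1-k)D(f)=\mu$, so it is possible.

\subsection{Strategy profile $\bar\sigma$}\label{s33}
For any feasible $Q$ and any $(G_1,\dots,G_n)$, define strategies in $\M_Q$ as follows. At signal $s$, bidder $i$ draws $z_i$ uniformly from $[G_i(s-),G_i(s)]$. Let
\[
\nu_i(dr)=G_i^{-1}(r)\,dQ(r)+dr,
\]
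a measure on $[0,1)$ with total mass $|\nu_i|\in[1,2]$. Bidder $i-1$ draws her cutoff from $\nu_i/|\nu_i|$. She draws her toll from a positive density on $[0,3]$ with mean $|\nu_i|$. These two draws are independent of each other and of everything else. Let $\bar\sigma$ be this profile for $\bar Q$ and $(\bar G,\dots,\bar G)$.

\subsection{Formal statement: Theorem \ref{t1}}
\begin{theorem}\label{t1}
For every $n\ge2$ and $\mu\in(0,1)$, the triple $(\bar\M,\bar G,\bar\sigma)$ is a strong maxmin solution with guarantee $\bar R$.
\end{theorem}
For $n=2$ we have $k=0$ and $\bar R=2a-a^2$, the value in \citet{zhang}.

\subsection{Proof of Theorem \ref{t1}}
\subsubsection{Lower Bound on Revenue for $\bar\M$}
\begin{proposition}\label{p1}
Let $Q$ be feasible and let $G_1,\dots,G_n$ be distributions on $[0,1]$. The profile in Section \ref{s33} is an equilibrium of $\M_Q$ in undominated strategies. Every equilibrium of $\M_Q$ has expected revenue at least
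\[
\sum_i\int(1-z)\,G_i^{-1}(z)\,dQ(z).
\]
\end{proposition}
\begin{proof}
Given a strategy profile, let $\Gamma_i$ be the distribution function of $z_i$. Put
\[
d_i(r)=r-\Gamma_i(r),\qquad Q_i(z)=E[q_i(z,z_{-i})],\qquad T_i(z)=E[p_{i-1}\one\{z>r_{i-1}\}].
\]
By independence, the message $(z,r,p)$ gives bidder $i$ with signal $s$ the payoff
\[
\big[sQ_i(z)+z-T_i(z)\big]+p\,d_{i+1}(r).
\]
A best response maximizes the two terms separately. In Steps 1--3, fix an equilibrium.

\emph{Step 1: $d_i\le0$.} Suppose $d^*=\sup d_i>0$. Then bidder $i-1$ almost surely chooses the toll $3$ and a cutoff in $\{r:d_i(r)=d^*\}$. For each such $r$ we have $\Pr(z_i>r)=1-r+d^*\ge d^*$. These events are nested, so with probability at least $d^*$ the claim $z_i$ exceeds all such cutoffs. For those claims $T_i=3$ and the bracket is negative. The claim $0$ makes the bracket zero, a contradiction.

\emph{Step 2: claims are uniform.} By Step 1, bidder $i-1$ almost surely sets a zero toll whenever $d_i(r_{i-1})<0$. If $\Gamma_i(z)>z$, then $d_i<0$ on $[z,\Gamma_i(z))$, so $T_i(\Gamma_i(z))=T_i(z)$. Since $Q_i$ is nondecreasing, the claim $\Gamma_i(z)$ is then strictly better than $z$. Therefore $\Gamma_i(z_i)=z_i$ almost surely. It follows that $\Gamma_i(r)=\Pr(\Gamma_i(z_i)\le r)\le r$. With Step 1 this gives $d_i=0$ for all $i$, and hence $Q_i=Q$.

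\emph{Step 3: revenue.} Let $P_i(z)=T_i(z)-z$. Expected revenue is $\sum_i\int_0^1P_i$. If $z$ is optimal at signal $s$ and $z'$ at $s'$, then $(s-s')(Q(z)-Q(z'))\ge0$. So $(s_i,Q(z_i))$ is comonotone and has the law of $(G_i^{-1}(z),Q(z))$ with $z$ uniform. Almost every claim is optimal at some signal. Two such claims with equal $Q$ have equal $P_i$, and so are optimal at the same signals. Hence almost every $z$ is optimal at the signal $G_i^{-1}(z)$. For such points $y_1<\dots<y_m=z$,
\[
P_i(z)\ge-y_1+\sum_{l<m}G_i^{-1}(y_l)\,[Q(y_{l+1})-Q(y_l)].
\]
Let $y_1$ and the mesh tend to zero. Left-continuity gives $P_i(z)\ge\int_{[0,z)}G_i^{-1}dQ$. Integrating over $z$ proves the bound.

\emph{Step 4: existence.} Under the profile in Section \ref{s33}, claims are uniform, so all cutoffs and tolls are optimal. The bracket equals $\int_{[0,z)}(s-G_i^{-1}(y))\,dQ(y)$. The prescribed claim $z$ satisfies $G_i^{-1}(z)=s$ almost surely, and then maximizes this integral. If $Q$ is continuous, it does so at every signal.

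\emph{Step 5: no domination.} Let $(z,r,p)$ be a best response used in this profile; almost surely $r>0$. Suppose a mixed message does at least as well against every $m_{-i}$. The opponents' messages give positive probability to every set of positive Lebesgue measure, so the two payoffs agree for almost every $m_{-i}$. Comparing the coefficients of $p_{i-1}$ shows that the mixed message claims $z$ for sure. The remaining terms are nondecreasing, left-continuous functions of $z_{i+1}$, so they agree for all $z_{i+1}>0$. At $z_{i+1}=0$ the original term equals its right limit, and the other is at most its right limit. So the mixed message is never strictly better.
\end{proof}

Take $Q=\bar Q$ and possible $G_1,\dots,G_n$. By Lemma \ref{l1}, every equilibrium earns at least
\[
\int_0^1g-\frac1n\sum_i\int_0^1g\,(1-G_i^{-1})\ \ge\ \int_0^1g-\lambda(1-\mu)=\bar R .
\]
This proves C1 and C3.

\subsubsection{Upper Bound on Revenue for $\bar G$}
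The following is the standard argument of \citet{myerson}.
\begin{proposition}\label{p2}
For every equilibrium of every mechanism under $(G,\dots,G)$, there is a feasible $Q$ such that expected revenue is at most $n\int(1-z)\,G^{-1}(z+)\,dQ(z)$.
\end{proposition}
\begin{proof}
Write $s_i=G^{-1}(z_i)$ with $z_i$ i.i.d.\ uniform. Let $Q_i(z)$ and $P_i(z)$ be the interim allocation and payment. By incentive compatibility, $Q_i$ agrees almost everywhere with a nondecreasing, left-continuous function that vanishes at $0$. Use this version. For $0=y_0<y_1<\dots<y_m=z$ with $y_1,\dots,y_m$ outside a null set, participation security and the downward incentive constraints give
\[
P_i(z)\le\sum_{l\ge1}G^{-1}(y_l)\,[Q_i(y_l)-Q_i(y_{l-1})].
\]
Refining the partition gives $P_i(z)\le\int_{[0,z)}G^{-1}(y+)\,dQ_i(y)$. Integrate over $z$ and put $Q=\frac1n\sum_iQ_i$. This $Q$ is feasible, because a bidder with $z_i>z$ wins with probability at most $1-z^n$.
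\end{proof}

For $\bar G$ we have $(1-z)\bar G^{-1}(z+)=k(1-z)+(1-k)\min\{a,1-z\}$. The bound therefore equals
\[
kn\int_0^1Q+(1-k)n\int_f^1Q\ \le\ k+(1-k)(1-f^n)=\bar R.
\]
This proves C2 and completes the proof of Theorem \ref{t1}.\qed

\section{Discussion and Extension}\label{s4}
In Sections \ref{s41} and \ref{s42}, signals are i.i.d., as in \citet{zhang}. Bidders are ranked by their bids, with ties broken by a random priority order.

\subsection{Dominant strategies when the mean is small}\label{s41}
\begin{theorem}\label{t2}
For every $n\ge3$ there is $\mu_n>0$ such that, for $\mu\le\mu_n$, a dominant-strategy mechanism earns at least $\bar R$ under every possible $G$. Together with $\bar G$ and truth-telling, it is a maxmin solution in the sense of \citet{zhang}.
\end{theorem}
The mechanism starts from a second-price auction with a random reserve. It then gives each bidder a small further chance of winning for every rival she outbids.

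\begin{proof}
\emph{Step 1: constants.} Let $S(u)=1-(1-u)^n-nu(1-u)^{n-1}$. Define the polynomial $\rho$ by
\[
S(u)-S(\bar u)-S'(\bar u)(u-\bar u)=\rho(u,\bar u)(u-\bar u)^2 .
\]
We have $\rho(u,0)=S(u)/u^2>0$ on $[0,1]$. So there are $c_0,C_0>0$ and $y_0\in[1-\frac1{8n},1)$ such that, on $[0,1]^2$, $\rho\ge-C_0$ always and $\rho\ge c_0$ when $\bar u\le1-y_0$. For $N\ge n$ put
\[
w(y)=\sum_{m=0}^Ny^m-\frac{y^{n-1}}N,\qquad W(y)=\int_0^yw,
\]
\[
h(y)=\frac{D'(y)-W(y)}{y^{n-1}}=\frac y{nN}+\sum_{m\ge N+2}\frac{y^{m-n+1}}m.
\]
Fix $N$ so large that $w(y_0)\ge4n$ and $\binom n2h'+C_0h\le1$ on $[0,y_0]$. The coefficients of $h'$ lie in $[0,1]$ and tend to $1$, and $h'(0)>0$. Hence $c_1\le(1-y)h'(y)\le1$ on $[0,1)$ for some $c_1>0$.

For small $\mu$ we have $k=0$, $\mu=a(1+L)$ and $\lambda=n(1-a)^{n-1}/L$, where $L=\ln(1/a)$. Below, $L\to\infty$, and implied constants depend only on $n$.

\emph{Step 2: the mechanism.} On $[0,1]$ define
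\[
\psi(x)=\Big(1-\frac ax\Big)^+,\quad \ell(x)=\frac{\ln^+(x/a)}L,\quad \beta(x)=\int_x^1\psi^{n-2}d\ell,\quad \omega(x)=\frac{\lambda\,w(\psi(x))}{n(n-1)\beta(0)}.
\]
Then $\beta=1-\ell+O(1/L)$. Let $H=0$ on $[0,a]$, and on $(a,1]$ let
\[
H=\frac\lambda n\cdot\frac{D'(\psi)-W(\psi)\beta/\beta(0)}{\psi^{n-1}}
=\frac\lambda n\Big[h(\psi)+\frac{W(\psi)}{L\beta(0)}\sum_{m\ge0}\frac{\psi^m}{m+n-1}\Big].
\]
The function $H$ is continuous and $H(1)=1$. On $(a,1)$ we have $x\psi'=1-\psi$, so
\begin{equation}\label{Hp}
H'/\ell'=LxH'=(1-\psi)h'(\psi)+O(1/L)\ge c_1/2 .
\end{equation}
The allocation rule is
\[
q_i(s)=\one\{i\text{ is ranked first}\}\,H(s_i)+\big(1-\ell(s_{(1)})\big)\sum_{j\text{ ranked below }i}\omega(s_j).
\]
We have $\omega=O(1/L)$, and \eqref{Hp} gives $1-H\ge\frac{c_1}2(1-\ell)$. So $\sum_iq_i\le1$ for large $L$. As $s_i$ rises, $q_i$ jumps up when $i$ passes a rival. It is otherwise constant until she is first, and from then on it is nondecreasing by \eqref{Hp}. So $q$ defines a dominant-strategy mechanism. A false bid is strictly worse than the truth when the highest rival bid lies strictly between them. Truth-telling is therefore the only undominated strategy.

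Let $M_i=\max_{j\ne i}s_j$. Total payments are
\begin{multline}\label{pay}
\int_0^{s_{(1)}}x\,dH+\int_0^{s_{(2)}}H\,dx\\
+\sum_{i\ne j}\omega(s_j)\int\one\{M_i\le\tau\}\big[s_j\one\{j\text{ below }i\}-\tau\one\{\tau<s_i\}\big]\,d\ell(\tau).
\end{multline}
This is a continuous function of the ordered signals. Let $R(G)$ be its expectation.

\emph{Step 3: the first-order condition.} If $s_i\sim\bar G$, then
\begin{equation}\label{er}
E[t_i\mid s_{-i}]=a\,q_i(1,s_{-i})-\int_0^aq_i(y,s_{-i})\,dy .
\end{equation}
Summing over $i$ gives $R(\bar G)=\Pr(s_{(1)}=1)=\bar R$.

Now fix $s_1=x<1$ and draw the other signals from $\bar G$. Bidder 1 wins with probability
\[
H\psi^{n-1}+\frac{\lambda W(\psi)\beta}{n\beta(0)}=\frac\lambda n\ln^+\frac xa ,
\]
so she pays $\frac\lambda n(x-a)^+$. By \eqref{er}, each rival pays a constant minus $\omega(0)\beta(0)(a-x)^+$. Conditional revenue is therefore a constant plus $\lambda x/n$. By continuity this also holds at $x=1$. So for any possible $G$, the derivative of $R$ at $\bar G$ in the direction $G-\bar G$ is zero. Thus $R(G)-\bar R$ equals its remainder after the first-order Taylor expansion.

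\emph{Step 4: the remainder.} Put $u=1-G$, $\bar u=1-\psi$, $\delta=u-\bar u$ and $\|\delta\|^2=\int_0^1\delta^2$. The mean constraint says $\int_0^1\delta=0$. Taking expectations in \eqref{pay} and integrating by parts,
\[
R(G)=\int_0^1\big[xH'\,(1-(1-u)^n)+H\,S(u)\big]dx+n(n-1)(I_1-I_2+I_3),
\]
where, with $V(u)=u(1-u)^{n-2}$,
\begin{align*}
I_1&=\frac12\int(1-u(\tau))^{n-2}\int_0^\tau(x\omega)'u^2\,dx\,d\ell(\tau),\\
I_2&=\frac1L\int_a^1V(u(\tau))\int_0^\tau\omega'u\,dx\,d\tau,\qquad
I_3=\frac1L\int_a^1V(u)\Big[\frac{\omega u}2-\omega(0)\Big]d\tau .
\end{align*}
I use the bounds $\omega\le(x\omega)'=O(1/L)$ and $\int_0^1\bar u^2\le2a$. Also $\omega'=0$ below $a$, and $0\le\omega'=O(a/(Lx^2))$ above $a$. Call a term \emph{negligible} if it is $O(L^{-2}\ln L)\|\delta\|^2$, uniformly in $G$. The remainder of $I_3$ is negligible.

The remainder of $I_1$ has three parts.
\begin{itemize}
\item The remainder of the inner integral contributes $\frac12\int(x\omega)'\beta\delta^2\ge\frac12\int\omega\beta\delta^2$.
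\item The remainder of the outer factor is $O(\delta(\tau)^2)$. It multiplies an inner integral of size $O(a/L)$, and $d\ell\le d\tau/(aL)$. So it is negligible.
\item The product of the two increments is $O(1/L)\big(\sqrt a\,\|\delta\|+\|\delta\|^2\big)\int|\delta|\,d\ell$. Cauchy--Schwarz gives $\int|\delta|\,d\ell\le\|\delta\|/(L\sqrt a)$. Markov's inequality gives $|\delta(\tau)|\le\min\{1,\mu/\tau\}$, so also $\int|\delta|\,d\ell=O(\ln L/L)$. So this part is negligible.
\end{itemize}

In $I_2$ the inner integral is linear in $u$ and of size $O(1/L)$. Up to a negligible term, the remainder of $I_2$ is therefore
\[
\frac1L\int_a^1\omega'(x)\delta(x)\int_x^1[V(u)-V(\bar u)]\,d\tau\,dx .
\]
Here $V(u)-V(\bar u)=\delta+O(\bar u|\delta|+\delta^2)$. The mean constraint gives $|\int_x^1\delta|=|\int_0^x\delta|\le\sqrt x\,\|\delta\|$. So the inner integral is $O(\sqrt x\,\|\delta\|+\|\delta\|^2)$. Since $\int\omega'|\delta|\sqrt x\,dx=O(\|\delta\|/L)$ and $\int\omega'|\delta|\,dx=O(1/L)$, this remainder is negligible too.

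The remainder of $1-(1-u)^n$ is at least $-\binom n2\delta^2$. Altogether,
\[
L\,[R(G)-\bar R]\ge\int_0^1\Big\{\binom n2(L\omega\beta-LxH')+LH\rho(u,\bar u)-o(1)\Big\}\delta^2\,dx .
\]

\emph{Step 5: positivity.} Note that $L\omega=w(\psi)/(n-1)+o(1)$ and $w\ge1$. There are three cases.
\begin{itemize}
\item If $\psi\le y_0$, then $\beta=1-o(1)$ and $LH=h(\psi)+o(1)$. By the choice of $N$, the expression in braces is at least $n/2-1-o(1)$.
\item If $\psi>y_0$ and $\ell\le\frac12$, then $\rho>0$, $L\omega\beta\ge2-o(1)$ and $LxH'\le1+o(1)$.
\item If $\psi>y_0$ and $\ell>\frac12$, then $LH\rho\ge Lc_0c_1/4$ by \eqref{Hp}, while the other terms are bounded.
\end{itemize}
For large $L$ the expression is positive in every case, so $R(G)\ge\bar R$. Condition C2 was proved in Theorem \ref{t1}.
\end{proof}

\subsection{Dominant strategies with many bidders}\label{s42}
For fixed $\mu$ and large $n$, the best second-price auction with a random reserve has no reserve, and its guarantee falls short of $\mu$ by about $(1-\mu)/(2n^2)$ \citep{bt}. Other dominant-strategy mechanisms do exponentially better.

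\begin{theorem}\label{t3}
For each $n\ge3$ there is a dominant-strategy mechanism, not depending on $\mu$, that earns at least
\[
\mu-(1-\mu)\,e^{-n}\big(1+O(\ln n/n)\big)
\]
under every possible $G$. The implied constant is absolute. Conversely, $\bar R\le\mu-(1-\mu)e^{-n}$ whenever $\mu\ge(n+1)e^{-n}$.
\end{theorem}

For $2\le j\le n-1$, define the \emph{$j$-pool} as follows. Let $b=s_{(j+1)}$, and draw $y$ from a distribution $P$ on $[0,1]$. If the highest bid exceeds $b+(1-b)y$, the highest bidder wins. Otherwise each of the $j$ highest bidders wins with probability $1/j$. A bidder among the top $j$ does not affect $b$, so this rule is monotone.

Put $x_{(i)}=(s_{(i)}-b)/(1-b)$; if $b=1$, revenue is $1$. The dominant-strategy payments sum to $b+(1-b)Y$, where
\[
Y=(1-1/j)\,y\,\one\{x_{(2)}\le y<x_{(1)}\}+x_{(2)}\one\{y<x_{(2)}\}.
\]

\begin{lemma}\label{l2}
Let $\theta\in(0,1)$ and $\varphi(y)=(1-\theta)y/(\theta+(1-\theta)y)$. Put
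\[
\Lambda=\sum_{m\ge1}\frac{(1-\theta)^m}{j+m},\qquad P(y)=\frac1\Lambda\sum_{m\ge1}\frac{\varphi(y)^m}{j+m},\qquad \alpha=\frac{1-1/j}\Lambda .
\]
For any $j$ i.i.d.\ variables $x_1,\dots,x_j$ in $[0,1]$, we have $E[Y]\ge\alpha\,(E[x_{(1)}]-j\theta)$.
\end{lemma}
\begin{proof}
Let $K$ be their distribution function. Then $E[Y-\alpha x_{(1)}]$ equals
\[
\int_0^1\Big\{yP'(1-K^{j-1})+P\big[1-K^j-jK^{j-1}(1-K)\big]-\alpha(1-K^j)\Big\}dy .
\]
The derivative of the integrand in $K$ is $(j-1)K^{j-2}[K/\Lambda-jP(1-K)-yP']$. The bracket increases in $K$. It vanishes at $K=\varphi$, because $y\varphi'=\varphi(1-\varphi)$. So $K=\varphi$ minimizes the integrand at every $y$.

At $K=\varphi$, the first two terms are the derivative of $yP(1-\varphi^{j-1})$. Their integral is $1-(1-\theta)^{j-1}\ge(j-1)\theta(1-\theta)^{j-1}$. For the last term, integration by parts gives
\[
\alpha\int_0^1(1-\varphi^j)\,dy=\alpha\big[1-(1-\theta)^j+j\theta(1-\theta)^{j-1}\Lambda\big]\le\alpha j\theta+(j-1)\theta(1-\theta)^{j-1}.\qedhere
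\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Sums over $j$ run from $2$ to $n-1$. Let $c_j=1-1/j$. Choose $\Lambda>c_{n-1}$ so that the numbers $\gamma_j=c_j/(\Lambda-c_j)$ sum to $1$. For each $j$, choose $\theta_j$ to give this $\Lambda$ in Lemma \ref{l2}; then $\alpha_j=\gamma_j/(1+\gamma_j)$. Run the second-price auction with probability $1/n$ and the $j$-pool with probability $(1+\gamma_j)/n$. These probabilities sum to $1$.

Write the signals as $G^{-1}$ of independent uniform variables. Given the $(j+1)$-th highest of these variables, the $j$ signals above it are i.i.d. Let $m_i=E[1-s_{(i)}]$. By Lemma \ref{l2}, the expected revenue $R_j$ of the $j$-pool satisfies
\[
1-R_j\le\alpha_jm_1+(1-\alpha_j+\alpha_jj\theta_j)\,m_{j+1}.
\]
Since $\sum_im_i=n(1-\mu)$, the overall revenue $R$ satisfies
\begin{equation}\label{mix}
1-R\le\frac1n\sum_{i=1}^nm_i+\frac1n\sum_j\gamma_jj\theta_j\,m_{j+1}\le(1-\mu)\big(1+\max_j\gamma_jj\theta_j\big).
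\end{equation}

Let $\eta_j=\sum_{m\le j}1/m$. Summing the equations $\gamma_j(\Lambda-c_j)=c_j$ gives $\Lambda=n-\eta_{n-1}-\sum_j\gamma_j/j$. So $\Lambda=n-O(\ln n)$ and $\gamma_j\le(1+O(\ln n/n))/n$. In turn, $\Lambda=n-\eta_{n-1}-O(\ln n/n)$.

The definition of $\theta_j$ gives $\theta_j\le e^{-\Lambda}=O(ne^{-n})$. It also gives
\[
\ln\frac1{\theta_j}=\sum_{m\le j}\frac{(1-\theta_j)^m}m+(1-\theta_j)^j\Lambda\ \ge\ \eta_j+\Lambda-O(n^3e^{-n}).
\]
Because $je^{-\eta_j}$ increases in $j$, we obtain $j\theta_j\le ne^{-n}(1+O(\ln n/n))$. Substituting in \eqref{mix} proves the first claim.

For the converse, take $z=1-e^{-n}$ in \eqref{value}. Then $D(z)=1-(n+1)e^{-n}\ge1-\mu$ and $z^n\ge1-ne^{-n}$, so $z^n/D(z)\ge1+e^{-n}$.
\end{proof}

\subsection{General priors}\label{s43}
\citet{zhang} extends the two-bidder result to priors under which the equal-revenue distribution is possible. No such condition is needed for strong duality.

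\begin{theorem}\label{t4}
For every $n\ge2$ and every prior $F$ on $[0,1]$, a strong maxmin solution exists.
\end{theorem}
\begin{proof}
Let $\mathcal Q$ be the set of measures $dQ$ on $[0,1]$ of mass at most $1$ for which $Q(z)=dQ([0,z))$ is feasible. It is convex and weak* compact. Let $\mathcal S$ be the convex set of continuous nondecreasing functions $s\ge0$ with $\int_0^zs\ge\int_0^zF^{-1}$ for all $z$. Put $B(Q,s)=n\int(1-z)s(z)\,dQ(z)$. This is bilinear, and continuous in each argument when $\mathcal S$ has the uniform norm. By the minimax theorem \citep{sion}, there is $Q^*\in\mathcal Q$ with
\[
\inf_{s\in\mathcal S}B(Q^*,s)=\inf_{s\in\mathcal S}\max_{Q\in\mathcal Q}B(Q,s)=:R^* .
\]

\emph{Lower bound.} Let $v_0$ be the lowest point in the support of $F$. Use $\M_{Q^*}$ with the additional charge $v_0q_i$. This preserves participation security, since the claim $0$ never wins. A signal $s_i$ now acts as the signal $s_i-v_0\ge0$. By Proposition \ref{p1}, an equilibrium in undominated strategies exists. Every equilibrium earns at least $\frac1n\sum_iB(Q^*,G_i^{-1})$, where now $G_i^{-1}(z)=v_0$ for $z\le0$.

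For possible $G$ and $\varepsilon,h>0$, let $s(z)=\varepsilon+\frac1h\int_{z-h}^zG^{-1}$. Then $\int_0^zs\ge\int_0^zF^{-1}+\varepsilon z-h$. If $h$ is small, then also $s\ge v_0+\varepsilon\ge F^{-1}$ on $[0,h/\varepsilon]$. So $s\in\mathcal S$. Letting $h\to0$ and then $\varepsilon\to0$ gives $B(Q^*,G^{-1})\ge R^*$ by left-continuity. This proves C1.

\emph{Upper bound.} Take $s^m\in\mathcal S$ with $\max_QB(Q,s^m)\to R^*$. Cap each $s^m$ at a constant so that its integral is $\mu$. This does not raise $B$. It keeps $s^m$ in $\mathcal S$, because $\int_0^zF^{-1}$ is convex. Each $s^m$ is now the quantile function of a possible distribution. By Helly's theorem, a subsequence converges almost everywhere to the quantile function $s^*$ of a possible $G^*$.

Given $Q\in\mathcal Q$, shift $dQ$ to the right by an amount uniform on $[0,h]$ and discard the mass beyond $1$. The result $Q_h$ lies in $\mathcal Q$ and is absolutely continuous. Hence $B(Q_h,s^*)=\lim_mB(Q_h,s^m)\le R^*$. Letting $h\to0$ gives $n\int(1-z)s^*(z+)\,dQ\le R^*$. By Proposition \ref{p2}, $G^*$ satisfies C2. The equilibrium from Proposition \ref{p1} under $G^*$ gives C3.
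\end{proof}

\section{Concluding Remarks}\label{s5}
With independent private signals, strong duality holds for any number of bidders and any prior, without an equilibrium refinement. The general solution asks the bidders to price one another's claims, so it uses their knowledge of the signal distributions. For a binary prior and i.i.d.\ signals, that knowledge is worth nothing to the seller's guarantee when the mean is small. It is worth at most $O(e^{-n}\ln n/n)$ when $\mu\ge(n+1)e^{-n}$. Whether it is worth nothing for every $n\ge3$ and every $\mu$ remains open.

\end{document}
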